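\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\he}{\mathrm{h}}
\newcommand{\Si}{\mathrm{S}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tO}{\mathtt{O}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\convd}{\xrightarrow{\ \mathrm{d}\ }}
\newcommand{\convp}{\xrightarrow{\ \mathrm{p}\ }}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
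\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Scaling limits and a phase transition for random tree-child networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic shape of a uniformly random tree-child network with $n$ taxa and $k$ reticulations, over the whole range $0\le k<n$. There is a phase transition when $k$ has order $\sqrt n$. Below it, the scaling limit is the Brownian tree. If $k/\sqrt{2n}\to\theta>0$, the limit is a new continuum network: the Brownian tree with a Poisson process of additional arcs, conditioned to be acyclic. The longer and shorter heights, Sackin indices and height profiles converge jointly. Above the transition, the longer height is asymptotic to an explicit constant times $(nk)^{1/3}$ and its profile has a deterministic limit. All moments converge. When $k/n$ has a positive limit we also obtain the quenched local limit. This includes the uniform distribution on all tree-child networks with $n$ taxa.
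\end{abstract}

\maketitle

\section{Introduction and main results}

Hybridisation and horizontal gene transfer merge lineages, so the history of a set of taxa is often described by a directed acyclic graph instead of a tree. Tree-child networks are among the most studied classes of such graphs. Their number is now known with great precision \cite{MSW,FYZ,MS2,PV}, but much less is known about their typical shape.

A \emph{phylogenetic network} on $[n]=\{1,\dots,n\}$ is a finite directed acyclic graph without parallel edges, with four kinds of vertices. Listed with their indegree and outdegree, these are one root $(0,1)$, leaves $(1,0)$ labelled bijectively by $[n]$, tree vertices $(1,2)$, and reticulations $(2,1)$. The network is \emph{tree-child} if each vertex other than a leaf has a child that is not a reticulation. It then has at most $n-1$ reticulations. We let $\mN_{n,k}$ be uniform among the tree-child networks on $[n]$ with $k$ reticulations.

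For a vertex $v$ of a network $N$, let $\he^+(v)$ and $\he^-(v)$ be the lengths of a longest and of a shortest directed path from the root to $v$. As in \cite{MS1}, the longer and shorter \emph{heights} and \emph{Sackin indices} are
\[
\He^\pm(N)=\max_{v\text{ leaf}}\he^\pm(v),\qquad \Si^\pm(N)=\sum_{v\text{ leaf}}\he^\pm(v).
\]
The \emph{height profile} $\Pi^\pm(N,\lambda)$ at scale $\lambda>0$ is the law of $\he^\pm(v)/\lambda$ for a uniform leaf $v$ of $N$.

Limit laws for these parameters are known for restricted classes. Networks of bounded level converge to the Brownian tree \cite{St}. For simplex networks, Maci\'a and Stufler \cite{MS1} proved limit laws for the heights at scale $n^{3/4}$ and the Sackin indices at scale $n^{7/4}$, together with local limits. Simplex networks form a vanishing fraction of all tree-child networks. Zhang \cite[Sec.~4]{Zh} asked for the height and Sackin index in the full class, and \cite{MS2} names the asymptotic shape in that class as the central open problem.

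For a prescribed number of reticulations, the known results are mainly enumerative. The counting formula for fixed $k$ remains valid exactly when $k=o(\sqrt n)$, see \cite{YZ,FY}, and Pons Viver \cite{PV} found the correction factor when $k$ has order $\sqrt n$. Fuchs and Yu \cite{FY} showed that $\mN_{n,k}$ stops being semi-simplex when $k$ has order $n^{1/3}$.

We describe the shape of $\mN_{n,k}$ for $k=k_n$ in two regimes:
\begin{itemize}
\item[(W)] the \emph{window}, where $k/\sqrt{2n}\to\theta\in[0,\infty)$;
\item[(S)] the \emph{supercritical regime}, where $k/\sqrt n\to\infty$ and $k/n\to\alpha\in[0,1]$.
\end{itemize}
Every sequence has a subsequence of one of these kinds.

We first construct the limit in the window. Let $\ex$ be a Brownian excursion of duration one and let $A=\int_0^1\ex(t)\dd t$. Let $\cT$ be the Brownian tree coded by $2\ex$, oriented away from its root, with mass measure $\mu$ and length measure $\mathrm{len}$, see \cite{Al3,AP}. Given $\cT$, take a Poisson process of \emph{heads} with intensity $\theta\cdot\mathrm{len}$. Give each head an independent \emph{tail} with law $\mu$, and add an arc of length zero from the tail to the head. Call the result $\cF_\theta$. It is \emph{acyclic} if there is no finite cyclic sequence of heads in which the tail of each head descends, in $\cT$, from the preceding head.

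\begin{definition}
The \emph{Brownian network} $\cN_\theta$ is $\cF_\theta$ conditioned to be acyclic.
\end{definition}

For a network $N$, the \emph{ancestry} $N[r]$ is the subgraph induced by the vertices from which one of the leaves $1,\dots,r$ can be reached. We suppress its vertices of degree $(1,1)$ and view it as a directed multigraph with edge lengths and $r$ labelled leaves. A sequence of such objects converges if the multigraphs are eventually isomorphic and, under suitable isomorphisms, the edge lengths converge. Let $\Delta_r(N)$ be the supremum of the lengths of the directed walks in $N$ that avoid this ancestry.

In the continuum, let $U_1,U_2,\dots$ be further independent points with law $\mu$. Take the smallest subtree of $\cT$ that contains the root, the points $U_1,\dots,U_r$, and the tail of each of its heads. Gluing these tails to their heads gives $\cF_\theta[r]$, and conditioning on acyclicity of $\cF_\theta$ gives $\cN_\theta[r]$.

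\begin{theorem}[Scaling limit]\label{te:scaling}
For $\theta\ge0$, each $\cF_\theta[r]$ is almost surely a finite multigraph, and
\begin{equation}\label{eq:acyclic}
\PP(\cF_\theta\text{ is acyclic})=e^{-\theta^2/6}\,\EE[e^{-2\theta A}]>0.
\end{equation}
In regime \textup{(W)} we have, for all $r\ge1$ and $\eps>0$,
\[
\frac{\mN_{n,k}[r]}{\sqrt{2n}}\convd\cN_\theta[r]
\qquad\text{and}\qquad
\lim_{r\to\infty}\limsup_{n\to\infty}\PP\bigl(\Delta_r(\mN_{n,k})>\eps\sqrt n\bigr)=0.
\]
\end{theorem}

The second limit says that the ancestries capture every macroscopic directed path. For $\theta=0$ the limit is the Brownian tree. For $\theta>0$ it has infinitely many reticulations. As far as we know, this is the first scaling limit of a uniform model of phylogenetic networks in which reticulations survive. Formula \eqref{eq:acyclic} also gives a geometric meaning to the counting function of \cite{PV}.

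The heights $\he^\pm$ are defined on $\cN_\theta[r]$ as before, and do not depend on $r$. Set $\He^\pm_\theta=\lim_r\sup_{\cN_\theta[r]}\he^\pm$. Let $\Pi_\theta^\pm$ be the limiting empirical distribution of the exchangeable sequence $(\he^\pm(U_i))_{i\ge1}$, and let $\Si_\theta^\pm$ be the mean of $\Pi_\theta^\pm$. Finally, let $\ex_\theta$ have the law of $\ex$ biased by $e^{-2\theta A}$.

\begin{theorem}[Heights, Sackin indices and profiles in the window]\label{te:window}
In regime \textup{(W)}, jointly for both signs,
\[
\Bigl(\frac{\He^\pm(\mN_{n,k})}{\sqrt{2n}},\ \frac{\Si^\pm(\mN_{n,k})}{n\sqrt{2n}},\ \Pi^\pm(\mN_{n,k},\sqrt{2n})\Bigr)\convd(\He_\theta^\pm,\Si_\theta^\pm,\Pi_\theta^\pm),
\]
and all moments of the first two coordinates converge. If $\theta>0$, then $\Si_\theta^-<\Si_\theta^+$ almost surely. With $I_\theta(t)=\int_0^t\dd u/\ex_\theta(u)$ for $0\le t\le1$,
\begin{equation}\label{eq:explicit}
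(\He_\theta^+,\Si_\theta^+,\Pi_\theta^+)\overset{\mathrm d}=\Bigl(I_\theta(1),\ \int_0^1I_\theta(t)\dd t,\ \mathrm{Leb}\circ I_\theta^{-1}\Bigr).
\end{equation}
\end{theorem}

Beyond the window the order of growth changes and the limits become deterministic. For $\alpha\in[0,1]$, let $\rho\in[0,1]$ be the unique solution of
\begin{equation}\label{eq:rho}
\frac{3\rho^2}{1+\rho+\rho^2}=1-\alpha.
\end{equation}
For $0<t\le1$ put
\begin{equation}\label{eq:functions}
\begin{aligned}
s(t)&=\bigl(\rho^3+(1-\rho^3)t\bigr)^{1/3},&\qquad
a(t)&=\frac1{s(t)}\Bigl(\frac{(1+\rho+\rho^2)^2}{3(1+2\rho)}\Bigr)^{1/3},\\
\chi(t)&=\frac12\Bigl(1-\frac{\rho^2}{s(t)^2}\Bigr),&
\gamma(t)&=\frac1{s(t)}+\chi(t).
\end{aligned}
\end{equation}
Let $-\omega=-2.338\ldots$ be the largest zero of the Airy function. Let $\xi$ have density $\Ai(x-\omega)^2/\Ai'(-\omega)^2$ on $(0,\infty)$, and set
\[
J=\EE[1/\xi],\qquad F_\alpha(t)=2J\int_0^t\gamma(u)a(u)\dd u\quad(0\le t\le1).
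\]

\begin{theorem}[Height, Sackin index and profile above the window]\label{te:super}
In regime \textup{(S)},
\[
\frac{\He^+(\mN_{n,k})}{(nk)^{1/3}}\to F_\alpha(1)
\qquad\text{and}\qquad
\frac{\Si^+(\mN_{n,k})}{n(nk)^{1/3}}\to\int_0^1F_\alpha(t)\dd t
\]
in $L^p$ for every $p<\infty$. Moreover, $\Pi^+(\mN_{n,k},(nk)^{1/3})\convp\mathrm{Leb}\circ F_\alpha^{-1}$.
\end{theorem}

For $\sqrt n\ll k\ll n$ we have $F_0(t)=2Jt$, so the height is asymptotic to $2J(nk)^{1/3}$ and the limiting profile is uniform. We do not determine the shorter heights in regime (S). Since all the limits for $\He^+$ and $\Si^+$ are positive, a subsequence argument gives the following.

\begin{corollary}[Orders of growth]
Uniformly for $0\le k<n$,
\[
\EE[\He^+(\mN_{n,k})]\asymp\frac1n\EE[\Si^+(\mN_{n,k})]\asymp\max\{n^{1/2},(nk)^{1/3}\}.
\]
\end{corollary}

Our last result concerns the local shape. Let $U_R(N,v)$ be the directed graph induced by the vertices within undirected distance $R$ of $v$, pointed at $v$. In Section~\ref{sec:local} we construct a random infinite pointed network $\hat\mN_\alpha$ by gluing together critical branching trees.

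\begin{theorem}[Quenched local convergence]\label{te:local}
Suppose that $k/n\to\alpha\in(0,1]$. For every $R\ge0$ and every finite pointed directed graph $G$, the proportion of vertices $v$ of $\mN_{n,k}$ with $U_R(\mN_{n,k},v)\cong G$ converges in probability to $\PP(U_R(\hat\mN_\alpha)\cong G)$.
\end{theorem}

A network drawn uniformly from all tree-child networks on $[n]$ has $n-O_p(1)$ reticulations \cite{CFLWY}. Theorems~\ref{te:super} and~\ref{te:local} therefore apply to it with $\alpha=1$.

Several ideas in the proofs come from elsewhere. We explore the network by Kahn's topological sorting algorithm \cite{Ka}, and find that the queue length is an excursion penalised by its area. Critical random graphs lead to an area tilt of the opposite sign \cite{ABG}; see \cite{MiSe} for the breadth-first version. Poisson points on the skeleton of $\cT$ appear in \cite{AP}. Directed identifications of a Brownian tree, and convergence of directed multigraphs with edge lengths, appear in \cite{GS}. The law of $\xi$ is the stationary law of the Ferrari--Spohn diffusion \cite{FS}, which governs area-tilted walks \cite{ISV}. The corresponding Airy operator is used for enumeration in \cite{MS2}.

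\subsection*{Organisation}
Section~\ref{sec:global} treats the global shape. Subsections~\ref{ss:code} and~\ref{ss:weight} encode the network by a word and compute the law of the associated path. Subsection~\ref{ss:queue} describes this path, Subsection~\ref{ss:moments} bounds the moments of the height, and Subsection~\ref{ss:letters} determines the local statistics of the word. Theorem~\ref{te:super} is proved in Subsection~\ref{ss:height}, and Theorems~\ref{te:scaling} and~\ref{te:window} in Subsection~\ref{ss:limit}. Section~\ref{sec:local} proves Theorem~\ref{te:local}.

\subsection*{Notation}
We assume $n\ge2$ and write
\[
m=n-1,\qquad b=m-k,\qquad t_j=\frac j{2m},\qquad \delta=\max\{m^{-1/2},(k/m^2)^{1/3}\}.
\]
Thus $m\delta=\max\{\sqrt m,(mk)^{1/3}\}$ and $1\le m\delta^2\le m^{1/3}$. In regime (W) we use \eqref{eq:functions} with $\alpha=0$. Rising and falling factorials are written $y^{\overline c}$ and $y^{\underline c}$. The positive constants $C$ and $c_0$ may change from line to line.

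\section{Asymptotic study of the global shape}\label{sec:global}

\subsection{Decomposition of tree-child networks}\label{ss:code}

A tree-child network with $n$ leaves and $k$ reticulations has $m+k$ tree vertices. Exactly $2k$ of them have a reticulation child, which we regard as their second child. The other $b$ are called \emph{free}. Every vertex is joined to a leaf by a path that enters no reticulation, so only the trivial automorphism fixes all leaves. A \emph{plane network} is obtained by ordering the children of each free vertex and erasing the leaf labels.

We explore a plane network with a first-in first-out queue, which initially holds the child of the root. At each step we remove the first vertex and append, in order, those of its children whose parents have now all been removed. We record $\tL$ for a leaf and $\tB$ for a free vertex. Of the two parents of a reticulation, the one removed first is recorded as $\tO$ and the other as $\tC$, and these two letters are matched. Nothing is recorded for a reticulation or for the last leaf.

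A \emph{code} is a word with $m$ letters $\tL$, $b$ letters $\tB$ and $k$ each of $\tO$ and $\tC$, together with a bijection that matches each $\tC$ to an earlier $\tO$. We require that no prefix has more letters $\tL$ than letters $\tB$ and $\tC$ combined.

\begin{proposition}\label{pr:code}
The exploration is a bijection between plane networks and codes. If the children of the free vertices of $\mN_{n,k}$ are ordered by fair coin flips, the resulting code is uniform.
\end{proposition}

\begin{proof}
The letters $\tL,\tB,\tO,\tC$ change the queue length by $-1,1,0,1$, and a reticulation leaves it unchanged. By acyclicity the queue empties only when all vertices other than the root have been removed. Hence we obtain a code.

Conversely, a code tells us how to run the exploration. If the first vertex in the queue is a reticulation, give it a new child. Otherwise the next letter, or the omitted final $\tL$, determines its children. For a letter $\tC$, the matching supplies the other parent of the new reticulation. All edges point from earlier to later vertices, and every non-leaf vertex receives a child that is not a reticulation. So this builds the unique plane network with the given code.

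The exploration orders all vertices, so a plane network has $n!$ distinct labellings. A labelled network has $2^b$ distinct orderings. This proves uniformity.
\end{proof}

\emph{Level $g$} is the set of vertices with $\he^+=g$. By induction, the vertices are removed level by level, and when level $g-1$ is finished the queue consists exactly of level $g$.

Deleting the letters $\tO$ leaves a word $X=X_1\cdots X_{2m}$. Let $v_j$ be the vertex recorded as $X_j$. Let $Z_j$ be the queue length after $v_j$ has been processed, with $Z_0=1$. Then $Z$ lies in the set $\cD_m$ of positive paths from $1$ to $1$ with $2m$ steps $\pm1$. We write $\PP_0$ for the uniform law on $\cD_m$.

Let $M_j-1$ be the number of letters $\tO$ in \emph{gap $j$}, the stretch of the code immediately preceding $X_j$. We say that $v_j$ and the vertices in this gap \emph{belong to $j$}. Each of these $M_j$ vertices is removed from a queue of length $Z_{j-1}$.

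Let $c_1<\dots<c_k$ be the positions of the letters $\tC$ in $X$. The code is recovered by inserting their partners one after another. The $r$th partner goes into one of the
\begin{equation}\label{eq:slots}
d_r=c_r+r-1
\end{equation}
slots to the left of the $r$th letter $\tC$. Given $X$, these choices are independent and uniform.

A gap $j\le c_r$ offers as many slots as the current value of $M_j$. Raising $M_j$ by one multiplies $M_j^{\overline q}$ by $1+q/M_j$. Hence, for distinct indices $j_l$ and integers $q_l\ge0$,
\begin{equation}\label{eq:polya}
\EE\Bigl[\prod_lM_{j_l}^{\overline{q_l}}\Bigm|X\Bigr]=\prod_lq_l!\ \prod_{r=1}^k\Bigl(1+\frac1{d_r}\sum_{l:\,j_l\le c_r}q_l\Bigr).
\end{equation}

\subsection{The weight of a path}\label{ss:weight}

For a real sequence $x=(x_1,\dots,x_{m'})$, define $G_x(c)$ by
\begin{equation}\label{eq:factor}
\prod_{i=1}^{m'}(x_i+y)=\sum_{c=0}^{m'}G_x(c)\,y^{\overline c},
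\end{equation}
and let $G_x(c)=0$ for other $c$. These numbers are symmetric in $x$. Writing $G_i$ for the function associated with $(x_1,\dots,x_i)$, we have
\begin{equation}\label{eq:rec}
G_i(c)=G_{i-1}(c-1)+(x_i-c)G_{i-1}(c).
\end{equation}

Given $Z\in\cD_m$, suppose that its $i$th up-step starts at height $1+z_i$. This step has position $p_i=2i-1-z_i$. Put $x_i=3i-2-z_i\in[2i-1,3i-2]$. If the step is a $\tC$ and $c$ earlier up-steps are $\tB$, then by \eqref{eq:slots} its partner has $x_i-c$ slots. So \eqref{eq:rec} shows that \emph{there are $G_x(b)$ codes with path $Z$}. Identity \eqref{eq:factor} is a factorisation of the kind familiar from rook theory \cite{GJW}. For $b=0$ the weight $\prod_ix_i$ is the one in the recurrence of \cite{FYZ}.

Assume now that $x_i\ge2i-1$, $m'\le m$ and $y\ge1$. Let $(B_i)$ be the Markov chain with $B_0=0$ that increases by one at step $i$ with probability $(y+B_{i-1})/(y+x_i)$, and otherwise stays put. Then
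\begin{equation}\label{eq:urn}
\PP(B_{m'}=c)=G_x(c)\,y^{\overline c}\Big/\prod_i(x_i+y).
\end{equation}
With $\Gamma_i=\prod_{l\le i}(1+1/(y+x_l))$, induction and the bound $x_l\ge2l-1$ give
\begin{equation}\label{eq:mart}
y+B_i-y\Gamma_i=\sum_{l=1}^i\frac{\Gamma_i}{\Gamma_l}\bigl(B_l-\EE[B_l\mid B_{l-1}]\bigr),
\qquad
\Bigl(\frac{\Gamma_i}{\Gamma_l}\Bigr)^2\le C\,\frac{y+m}{y+l}\quad(0\le l\le i).
\end{equation}

\begin{lemma}\label{le:tune}
Let $k/n\to\alpha$, $m'\in\{m-1,m\}$ and $b\le m'$. Suppose that $x_i\ge2i-1$ and $|x_i-3i|\le m^{3/4}+3$ for all $i$, and set
\[
y=G_x(b-1)/G_x(b)-b+1.
\]
Then $y\ge1$, and $b$ is a mode of \eqref{eq:urn}. Uniformly in $x$,
\[
\frac y{3m}\to\frac{\rho^3}{1-\rho^3}\quad\text{if }\alpha>0,
\qquad
\frac{m^2}y=(1+o(1))k+O(1)\quad\text{if }\alpha=0.
\]
\end{lemma}

\begin{proof}
For $0\le c\le i$ we have $G_i(c)>0$. Put $Y_i(c)=G_i(c-1)/G_i(c)-c+1$. For $c<i$, equation \eqref{eq:rec} reads $G_i(c)=G_{i-1}(c)(Y_{i-1}(c)+x_i-1)$. It follows that $Y_i(i)=Y_{i-1}(i-1)+x_i-i$ and, for $1\le c<i$,
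\[
Y_i(c)=qY_{i-1}(c-1)+(1-q)Y_{i-1}(c),\qquad q=\frac{Y_{i-1}(c)+c-1}{Y_{i-1}(c)+x_i-1}\in[0,1].
\]
By induction, $1=Y_i(0)\le Y_i(1)\le\dots\le Y_i(i)$. The ratio of the probabilities \eqref{eq:urn} at $c$ and $c-1$ is $(y+c-1)/(Y_{m'}(c)+c-1)$. Since $y=Y_{m'}(b)$, the law is unimodal with mode $b$.

Let $\sigma^2$ be its variance. By Chebyshev's inequality, some point within $2\sigma$ of the mean has probability at least $3/(16\sigma+4)$. So does every integer between that point and $b$. Hence
\begin{equation}\label{eq:mode}
b=\EE[B_{m'}]+O(\sigma+1).
\end{equation}
By \eqref{eq:mart}, $\EE[B_{m'}]=y(\Gamma_{m'}-1)$ and $\sigma^2=O(m\log m)$.

Pass to a subsequence along which $y/(y+3m)\to\varrho^3$ with $\varrho\in[0,1]$. If $\varrho=0$, then $y\Gamma_{m'}\le C\sqrt{y(y+m)}=o(m)$, so $b/m\to0$. If $0<\varrho<1$, then $\Gamma_{m'}\to1/\varrho$, so $b/m\to3\varrho^2/(1+\varrho+\varrho^2)$. If $\varrho=1$, then
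\[
\kappa:=\EE[m'-B_{m'}]=\sum_i\frac{x_i-\EE[B_{i-1}]}{y+x_i}=O(m^2/y)=o(m),
\]
so $b/m\to1$. In all three cases \eqref{eq:rho} forces $\varrho=\rho$.

In the last case $\EE[B_{i-1}]=i+o(m)$, and therefore $\kappa\sim m^2/y$. Also $\Gamma_{m'}=O(1)$, so \eqref{eq:mart} gives $\sigma^2=O(\kappa)$. Now \eqref{eq:mode} yields $k=\kappa+O(\sqrt\kappa+1)$, which finishes the proof.
\end{proof}

Let $x_i^0=3i-2$ and $W(Z)=G_x(b)/G_{x^0}(b)$. The path of $\mN_{n,k}$ has density $W/\EE_0[W]$ with respect to $\PP_0$, and $0<W\le1$ by \eqref{eq:rec}. Let $\cG=\{Z\in\cD_m:\max_jZ_j\le m^{3/4}\}$.

\begin{lemma}\label{le:tilt}
In either regime, for $Z\in\cG$ we have $W(Z)=\exp(-\sum_i\beta_iz_i)$, where the numbers $\beta_i=\beta_i(Z)$ lie in $[0,1/(2i-1)]$. Uniformly in $i$ and $Z$,
\[
m^{3/2}\beta_i\to\sqrt2\,\theta\quad\text{in \textup{(W)}},
\qquad
\delta^3/\beta_i=a(i/m)^{-3}+o(1)\quad\text{in \textup{(S)}}.
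\]
\end{lemma}

\begin{proof}
For $k=0$ take $\beta_i=0$. Otherwise let $\tilde x$ lie on the segment from $x^0$ to $x$, and let $x'$ be $\tilde x$ with its $i$th coordinate deleted. By symmetry and \eqref{eq:rec}, $G_{\tilde x}(b)=G_{x'}(b-1)+(\tilde x_i-b)G_{x'}(b)$. Hence
\[
\frac{\partial}{\partial\tilde x_i}\log G_{\tilde x}(b)=\frac1{\tilde x_i-1+y},
\]
where $y$ is the number that Lemma~\ref{le:tune} associates with $x'$. Let $\beta_i$ be the average of this derivative over the segment. For $\alpha=0$ we have $y/m\to\infty$, and the claims follow from that lemma. For $\alpha>0$ we also use $\delta^3\sim\alpha/m$ and the identity $3\alpha(t+\rho^3/(1-\rho^3))=a(t)^{-3}$.
\end{proof}

\subsection{Typical behaviour of the queue}\label{ss:queue}

We have $|\cD_m|\sim\pi^{-1/2}4^mm^{-3/2}$. Hoeffding's inequality therefore gives
\begin{equation}\label{eq:G}
\PP_0(Z\notin\cG)\le Ce^{-c_0\sqrt m}.
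\end{equation}
Under $\PP_0$, the process $(Z_{\lfloor2mt\rfloor}/\sqrt{2m})_{0\le t\le1}$ converges to $\ex$, see \cite{Kai}. Pair each up-step with the next down-step between the same two heights. With $\bar Z_j=(Z_{j-1}+Z_j)/2$, this shows that $2\sum_iz_i=\sum_j(\bar Z_j-3/2)$. Hence, under $\PP_0$ and jointly with the path,
\begin{equation}\label{eq:area}
m^{-3/2}\sum_iz_i\convd\sqrt2A.
\end{equation}
Since $W\le1$, Lemma~\ref{le:tilt} now gives the following.

\begin{proposition}\label{pr:W}
In regime \textup{(W)}, $\EE_0[W]\to\EE[e^{-2\theta A}]$. The path of $\mN_{n,k}$ satisfies $(Z_{\lfloor2mt\rfloor}/\sqrt{2m})_{0\le t\le1}\convd\ex_\theta$.
\end{proposition}

\begin{proposition}\label{pr:S}
In regime \textup{(S)},
\begin{equation}\label{eq:free}
\log\EE_0[W]=-(\omega+o(1))\,m\delta^2\int_0^1a(t)^2\dd t.
\end{equation}
For every bounded uniformly continuous $\varphi$ on $[0,1]\times[0,\infty)$, the path of $\mN_{n,k}$ satisfies
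\[
\Phi:=\frac1{2m}\sum_{j=1}^{2m}\varphi(t_j,\delta Z_j)\convp\bar\varphi:=\int_0^1\EE\bigl[\varphi(t,\xi/a(t))\bigr]\dd t.
\]
\end{proposition}

\begin{proof}
Here $m\delta^2\to\infty$. Since $m\delta^2\le m^{1/3}$, the bound \eqref{eq:G} makes the paths outside $\cG$ negligible in all estimates below.

\emph{Step 1: the lower bound in \eqref{eq:free}.} Let
\[
D(\ell,\beta)=4^{-\ell}\sum_{Z\in\cD_\ell}\exp\Bigl(-\beta\sum_iz_i\Bigr).
\]
This is a diagonal entry of the $2\ell$th power of the symmetric matrix with entries $\frac12e^{-\beta(z-1)/2}$ at $(z,z+1)$ and $(z+1,z)$. By the spectral theorem it is log-convex in $\ell$.

Let $-\omega_i$, $i\ge1$, be the zeros of $\Ai$. The formula of Darling and Louchard \cite[Eq.~(80)]{Ja} states that
\[
\EE[e^{-\lambda A}]=\sqrt{2\pi}\,\lambda\sum_i\exp(-2^{-1/3}\omega_i\lambda^{2/3}),\qquad\lambda>0.
\]
With \eqref{eq:area}, it shows that $D(\ell,\beta)/\beta\to2\sum_ie^{-\omega_iu}$ when $\beta\to0$ and $\ell\beta^{2/3}\to u\in(0,\infty)$. For $\ell_1=\lfloor u\beta^{-2/3}\rfloor$ and $\ell\ge2\ell_1$, log-convexity gives
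\[
D(\ell,\beta)\ge D(\ell_1,\beta)\bigl(D(2\ell_1,\beta)/D(\ell_1,\beta)\bigr)^{\ell/\ell_1-1}.
\]
As $u$ may be arbitrarily large, we conclude that
\begin{equation}\label{eq:D}
D(\ell,\beta)\ge\beta\exp\bigl(-(\omega+o(1))\ell\beta^{2/3}\bigr)\qquad\text{if }\beta\to0,\ \ell\beta^{2/3}\to\infty.
\end{equation}

Split $[m]$ into intervals, and restrict to paths with $Z_{2i}=1$ at each right endpoint $i$. This gives
\[
\EE_0[W]\ge D(m,0)^{-1}\prod D(\ell,\beta)-\PP_0(Z\notin\cG),
\]
where $\ell$ is the length of an interval and $\beta$ bounds $\beta_i$ on it. If $\alpha=0$, use one interval with $\beta\sim\delta^3$. Then $\beta/D(m,0)\to\infty$, and \eqref{eq:D} gives the bound.

If $\alpha>0$, then $m\delta^2\asymp m^{1/3}$, so polynomial factors are negligible. Use dyadic intervals up to a power of two in $(\eps m/2,\eps m]$. On $(\ell,2\ell]$ we have $\beta_i\le1/\ell$, and $D(\ell,1/\ell)\ge\exp(-C\ell^{1/3})$ by \eqref{eq:D}. These intervals together contribute at least $\exp(-C(\eps m)^{1/3})$. Divide the rest into a fixed number of equal intervals, and apply \eqref{eq:D} and Lemma~\ref{le:tilt} to each. Refining this division and then letting $\eps\to0$ gives the bound.

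\emph{Step 2: an upper bound.} For a continuous function $V$ that is bounded below, let
\[
\Lambda(V)=\inf\Bigl\{\int_0^\infty(g'^2+Vg^2):g\in H_0^1(0,\infty),\ \|g\|_2=1\Bigr\}.
\]
We claim that
\begin{equation}\label{eq:upper}
\limsup\frac1{m\delta^2}\log\EE_0\bigl[We^{m\delta^2\Phi}\bigr]\le-\int_0^1\Lambda\bigl(x\mapsto a(t)^3x-\varphi(t,x)\bigr)\dd t.
\end{equation}
Fix $\eps>0$. The function $\lambda(t)=(a(t)^{-3}+\eps)^{-1}$ is positive, continuous and nonincreasing on $[0,1]$. On $\cG$ we have $t_{p_i}=i/m+o(1)$, so $\beta_i\ge\delta^3\lambda(t_{p_i})$ for large $n$. Pairing up-steps with later down-steps as before gives
\[
\sum_i\beta_iz_i\ge\frac{\delta^3}2\sum_j\lambda(t_j)\bar Z_j-O(m\delta^3).
\]
Set $V_t(x)=\lambda(t)x-\varphi(t,x)$. On $\ell^2(\{1,2,\dots\})$, let $K$ be the transition matrix of simple random walk killed at $0$. Let $K_j=E_jKE_j$, where $E_j$ is multiplication by $\exp(-\delta^2V_{t_j}(\delta z)/4)$. Then
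\begin{equation}\label{eq:product}
\EE_0\bigl[We^{m\delta^2\Phi};\cG\bigr]\le e^{o(m\delta^2)}m^{3/2}\,(K_1\cdots K_{2m})(1,1).
\end{equation}

Let $L=\lfloor\delta^{-2}\rfloor=o(m)$. Entrywise, $K_j\le e^{C\delta^2}K$. Hence the first row of $K_1\cdots K_L$ has norm at most $CK^{2L}(1,1)^{1/2}\le C\delta^{3/2}$. The same holds for the first column of the product of the last $L$ factors. As $m^{3/2}\delta^3=e^{o(m\delta^2)}$, the right side of \eqref{eq:product} is at most
\begin{equation}\label{eq:norms}
\exp\Bigl(o(m\delta^2)-\sum_{L<j\le2m-L}(1-\|K_j\|)\Bigr).
\end{equation}

Fix $t\in(0,1)$ and let $j=\lceil2mt\rceil$. The matrix $K_j$ is symmetric and nonnegative. So $\|K_j\|$ is the supremum of $\langle g,Kg\rangle$ over all $g$ with $\sum_z\exp(\delta^2V_{t_j}(\delta z)/2)g(z)^2=1$. For such $g$, with $g(0)=0$, the inequality $e^u-1\ge u$ gives
\[
2\delta^{-2}\bigl(1-\langle g,Kg\rangle\bigr)\ge\delta^{-2}\sum_{z\ge0}(g(z+1)-g(z))^2+\sum_zV_{t_j}(\delta z)g(z)^2.
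\]
Suppose that the left side stays bounded along a sequence. Then $\sum_zg(z)^2\to1$. The linear interpolations of $\delta z\mapsto\delta^{-1/2}g(z)$ are bounded in $H_0^1$, and $\sum_z\delta z\,g(z)^2$ is bounded. So a subsequence of them converges weakly in $H_0^1$, locally uniformly and in $L^2$ to a function of norm one. Lower semicontinuity yields
\[
\liminf2\delta^{-2}(1-\|K_j\|)\ge\Lambda(V_t).
\]
The quantities $2\delta^{-2}(1-\|K_j\|)$ are uniformly bounded below, so Fatou's lemma applies to \eqref{eq:norms}. Finally let $\eps\to0$. The number $\Lambda(V_t)$ is increasing and concave, hence continuous, in the slope $\lambda(t)>0$. Monotone convergence proves \eqref{eq:upper}.

\emph{Step 3: conclusion.} The operator $-\mathrm d^2/\mathrm dx^2+a^3x$ with Dirichlet condition at $0$ has the simple isolated lowest eigenvalue $\omega a^2$, with eigenfunction $\Ai(ax-\omega)$. Taking $\varphi=0$ in \eqref{eq:upper} completes the proof of \eqref{eq:free}.

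By first-order perturbation theory, as $u\to0$,
\[
\Lambda\bigl(x\mapsto a^3x-u\varphi(t,x)\bigr)=\omega a^2-u\,\EE[\varphi(t,\xi/a)]+o(u).
\]
The left side differs from $\omega a^2$ by at most $|u|\,\|\varphi\|_\infty$. So \eqref{eq:free}, \eqref{eq:upper} and dominated convergence give
\[
\limsup\frac1{m\delta^2}\log\EE\bigl[e^{um\delta^2\Phi}\bigr]\le u\bar\varphi+o(u).
\]
Markov's inequality for small $u$ of both signs shows that $\Phi\convp\bar\varphi$.
\end{proof}

By a subsequence argument, Propositions~\ref{pr:W} and~\ref{pr:S} imply that $\EE_0[W]\ge e^{-Cm\delta^2}$ for all $n$ and $k$. Consequently
\begin{equation}\label{eq:density}
\PP(Z\in\cdot\,)\le e^{Cm\delta^2}\,\PP_0(\cdot)
\qquad\text{and}\qquad
\PP(Z\notin\cG)\le Ce^{-c_0\sqrt m}.
\end{equation}

\subsection{Moment bounds for the height}\label{ss:moments}

\begin{lemma}\label{le:Q}
Every moment of
\[
Q_1=\frac1m\sum_{j=0}^{2m}(\delta Z_j)^{-19/10}\qquad\text{and}\qquad Q_2=\frac1m\sum_{j=1}^{2m}M_j^{13/6}
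\]
is bounded uniformly in $n$ and $k$.
\end{lemma}

\begin{proof}
Let $q=19/10$. Since $|\sin zu|\le z|\sin u|$,
\[
K^\ell(z,z')=\frac2\pi\int_0^\pi\cos^\ell u\,\sin(zu)\sin(z'u)\dd u\le\frac{Czz'}{(\ell+1)^{3/2}}.
\]
Let $(R_\ell)$ be the Markov chain with transition matrix $z'K(z,z')/z$. Then $\PP_z(R_\ell=z')\le Cz'^2(\ell+1)^{-3/2}$, and hence $\EE_z[R_\ell^{-q}]\le C(\ell+1)^{-q/2}$ for every starting point $z$.

So $\Sigma=\delta^{2-q}\sum_{0\le\ell<\lceil\delta^{-2}\rceil}R_\ell^{-q}$ satisfies $\EE_z[\Sigma]\le C$. We now use Khasminskii's argument. Ordering the times and applying the Markov property gives $\EE_z[\Sigma^p]\le p!\,C^p$. Thus $\EE_z[e^{2c_0\Sigma}]\le2$ for small $c_0$. Applying this to $O(m\delta^2)$ consecutive blocks, we get
\[
\EE_1\Bigl[\exp\Bigl(2c_0\delta^{2-q}\sum_{\ell=0}^mR_\ell^{-q}\Bigr)\Bigr]\le e^{Cm\delta^2}.
\]
Under $\PP_0$, the law of $(Z_0,\dots,Z_m)$ has density $K^m(R_m,1)/(R_mK^{2m}(1,1))\le C$ with respect to that of $(R_0,\dots,R_m)$. Time reversal, the Cauchy--Schwarz inequality and \eqref{eq:density} give $\EE[e^{c_0m\delta^2Q_1}]\le e^{Cm\delta^2}$. Since $m\delta^2\ge1$, Jensen's inequality gives $\EE[e^{c_0Q_1}]\le e^C$.

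For $Q_2$, let $Z\in\cG$ and number the letters $\tC$ at positions at least $j$ by $u=0,1,\dots$. From position $j$ up to the $u$th of them there are at least $u$ other up-steps, and hence at least $u-m^{3/4}$ down-steps. Its number of slots \eqref{eq:slots} is thus at least $j+2u+(u-m^{3/4})_+$. Therefore
\[
\sum_{r:\,c_r\ge j}\frac1{d_r}\le C+\frac12\log\frac{j+2m^{3/4}}j+\frac13\log\frac m{j+2m^{3/4}}.
\]
By \eqref{eq:polya}, for each $p\ge1$,
\[
\EE[M_j^p\mid X]^{1/p}\le C_p\bigl((m/j)^{1/3}+m^{11/24}j^{-1/2}\bigr).
\]
The $\frac{13}6$th powers of these bounds have sum $O(m)$, because $\frac{11}{24}\cdot\frac{13}6<1$. Minkowski's inequality now bounds the moments of $Q_2$ on $\cG$. Outside $\cG$, use \eqref{eq:density} and the fact that $Q_2$ is at most polynomial in $m$.
\end{proof}

Since $s(t)\ge t^{1/3}$, we have $\gamma(t)\le2t^{-1/3}$. Apply H\"older's inequality with $\frac6{13}+\frac{10}{19}+\frac3{247}=1$. Simultaneously for all sets $I\subseteq[2m]$, it gives
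\begin{equation}\label{eq:holder}
\frac1{m\delta}\sum_{j\in I}\frac{M_j+\gamma(t_j)}{Z_{j-1}}\le C(1+Q_2)^{6/13}Q_1^{10/19}\Bigl(\frac{|I|}m\Bigr)^{3/247}.
\end{equation}

\begin{proposition}\label{pr:moments}
Every moment of $\He^+(\mN_{n,k})/(m\delta)$ is bounded uniformly in $n$ and $k$.
\end{proposition}

\begin{proof}
Let $N_g>0$ be the size of level $g$, and let $z(v)$ be the queue length just before $v$ is removed. Throughout levels $g$ and $g+1$ we have $z(v)\le4N_g$. These two levels contain at least $N_g$ non-reticulations, because the child of a reticulation is not a reticulation. Hence
\begin{equation}\label{eq:quarter}
\sum_{\substack{v\text{ not a reticulation}\\ \he^+(v)\in\{g,g+1\}}}\frac1{z(v)}\ge\frac14.
\end{equation}
Summing over $g$ gives $\He^+\le8(1+\sum_jM_j/Z_{j-1})$. Now use \eqref{eq:holder} and Lemma~\ref{le:Q}.
\end{proof}

\subsection{Local statistics of the code}\label{ss:letters}

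Let $\QQ_t$ be the law of an i.i.d.\ sequence of pairs with independent coordinates, as follows. The first coordinate is $\tL$, $\tB$ or $\tC$ with probability $\frac12$, $\frac12-\chi(t)$ or $\chi(t)$. The second is geometric on $\{1,2,\dots\}$ with mean $1/s(t)$. Write $\QQ_t(w)$ for the probability that the sequence starts with $w$.

\begin{proposition}\label{pr:letters}
Let $k/n\to\alpha$ and $0<t'<t''\le1$, and let $w$ be a finite sequence of pairs. The number of $j$ with $t_j\in[t',t'']$ at which $w$ starts in $((X_j,M_j))_j$ equals
\[
2m\int_{t'}^{t''}\QQ_t(w)\dd t+o_p(m).
\]
\end{proposition}

\begin{proof}
We reveal first $Z$, then $X$, and then the gaps.

For simple random walk, the number of occurrences of a fixed pattern of steps in a given range deviates from its mean by $\eps m$ with exponentially small probability. By \eqref{eq:density}, the law of $Z$ has density $e^{O(m^{1/3})}$ with respect to that walk. So patterns of up-steps and down-steps have the asserted frequencies. If $\alpha=0$ we are done, since only $o(m)$ indices have $X_j=\tC$ or $M_j>1$.

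Let $\alpha>0$. Condition on $Z\in\cG$ and take $y$ from Lemma~\ref{le:tune}. The letters $\tB$ occur among the up-steps like the increments of the chain $(B_i)$ conditioned on $B_m=b$. This event has probability at least $1/(m+1)$, because $b$ is a mode. We may thus work with the unconditioned chain, provided that our failure probabilities are $o(1/m)$.

By \eqref{eq:mart} and Azuma's inequality, we may assume that $|y+B_i-y\Gamma_i|\le m^{2/3}$ for all $i$. Given the past, an up-step at position $j$ with $t_j\ge t'$ is then a $\tB$ with probability
\[
\frac{y+B_{i-1}}{y+x_i}=\frac{\rho^2}{s(t_j)^2}+o(1)=1-2\chi(t_j)+o(1),\qquad j=p_i.
\]
Group the occurrences of a step pattern by their position modulo its length, and apply Azuma's inequality within each group. This gives the asserted frequencies for patterns in $X$.

In particular, $X_1\cdots X_j$ contains $2m\int_0^{t_j}\chi+o_p(m)$ letters $\tC$, uniformly in $j$. Hence, uniformly for $t_j\ge t'$,
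\[
\sum_{r:\,c_r\ge j}\frac1{d_r}=\int_{t_j}^1\frac{\chi(u)\dd u}{u+\int_0^u\chi}+o_p(1)=\log\frac1{s(t_j)}+o_p(1).
\]
For the last equality, substitute $s=s(u)$ and use
\[
\chi(u)\dd u=\frac{3(s^2-\rho^2)}{2(1-\rho^3)}\dd s,\qquad u+\int_0^u\chi=\frac{3s(s^2-\rho^2)}{2(1-\rho^3)}.
\]
So \eqref{eq:polya} equals $\prod_lq_l!\,s(t_{j_l})^{-q_l}+o_p(1)$, uniformly over any fixed number of distinct indices in our range. These are the rising factorial moments of independent geometric variables. Given $X$, any fixed number of the $M_j$ are therefore asymptotically independent with the required laws. Chebyshev's inequality finishes the proof.
\end{proof}

For $j\in[2m]$ put
\[
\zeta_j=\bigl(Z_j-Z_{j-1},\ \mathbf 1_{\{X_j=\tC\}}-\chi(t_j),\ M_j-1/s(t_j)\bigr)\in\mathbb R^3,
\]
and let $\zeta_j=0$ for other $j$.

\begin{corollary}\label{co:meso}
Let $k/n\to\alpha$ and fix $T>0$. Let $\Omega_j$ be the maximum of $|\sum_{i\in I}\zeta_i|$ over the intervals $I\subseteq[j-T/\delta,j+T/\delta]$. Then $m^{-1}\sum_{j=1}^{2m}\delta\Omega_j\convp0$.
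\end{corollary}

\begin{proof}
By Lemma~\ref{le:Q}, $m^{-1}\sum_j|\zeta_j|^2=O_p(1)$. Fix $L$ and let $\bar\zeta_j=L^{-1}\sum_{l=0}^{L-1}\zeta_{j+l}$. Under $\QQ_t$ the analogous vectors are independent and centred, with variance $O(t^{-2/3})$. By Proposition~\ref{pr:letters} and uniform integrability, $m^{-1}\sum_j|\bar\zeta_j|\le CL^{-1/2}+o_p(1)$.

Replacing $\zeta$ by $\bar\zeta$ in a sum over an interval changes at most $2L$ terms. Hence
\[
\Omega_j\le\sum_{|i-j|\le T/\delta}|\bar\zeta_i|+2L\Bigl(\sum_{|i-j|\le T/\delta+L}|\zeta_i|^2\Bigr)^{1/2}.
\]
Averaging over $j$ gives $m^{-1}\sum_j\delta\Omega_j\le CTL^{-1/2}+o_p(1)+O_p(L\sqrt\delta)$. Since $\delta\to0$ and $L$ is arbitrary, the claim follows.
\end{proof}

\subsection{Convergence of the rescaled height and profile}\label{ss:height}

\begin{proposition}\label{pr:clock}
In both regimes,
\[
\max_{j\le2m}\Bigl|\he^+(v_j)-\sum_{i\le j}\frac{\gamma(t_i)}{Z_{i-1}}\Bigr|=o_p(m\delta).
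\]
\end{proposition}

\begin{proof}
Fix $\eps$ such that $1/\eps\ge10$ is an integer, and let $T=\eps^{-3}$. By Corollary~\ref{co:meso} there is a deterministic sequence $\eps_n\to0$ such that $\delta\Omega_j\le\eps_n$ for all but $o_p(m)$ indices. Call $j$ \emph{good} if
\[
\delta\Omega_j\le\eps_n,\qquad\eps\le t_j\le1-\eps,\qquad\eps\le\delta Z_j\le1/\eps,
\]
and \emph{bad} otherwise. By Propositions~\ref{pr:W} and~\ref{pr:S}, the proportion of bad indices tends to zero in probability as first $n\to\infty$ and then $\eps\to0$.

Let $j$ be good, and write $s,\chi,\gamma$ for the values at $t_j$. In the range $|i-j|\le T/\delta$ the queue length is $(1+o(1))Z_j$. The remaining vertices of the current level are always in the queue. So a level contains at most $2/(\eps\delta)$ of the vertices $v_i$ from this range. Hence every level $g$ with $|g-\he^+(v_j)|\le2/\eps$ is explored within this range, and has size $(1+o(1))Z_j$.

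Let $n_g$ be the number of vertices $v_i$ in such a level. Since $\Omega_j=o(1/\delta)$, the level contains $n_g/s+o(1/\delta)$ non-reticulations. Of these, $\chi n_g+o(1/\delta)$ are recorded as $\tC$. The reticulations in level $g$ correspond to the letters $\tC$ in level $g-1$. Therefore
\[
n_g/s+\chi n_{g-1}=(1+o(1))Z_j.
\]
The numbers $u_g=\gamma n_g/Z_j-1$ thus satisfy $u_g=-s\chi u_{g-1}+o(1)$ and $-1\le u_g\le s\chi+o(1)$. As $s\chi\le1/2$, iteration gives $|u_g|\le2^{2-2/\eps}+o(1)$ whenever $|g-\he^+(v_j)|\le2$.

Call a level good if it is within distance $2$ of $\he^+(v_j)$ for some good $j$. We have shown that, for large $n$, every good level $g$ satisfies
\[
\Bigl|\sum_{i:\,\he^+(v_i)=g}\frac{\gamma(t_i)}{Z_{i-1}}-1\Bigr|\le\eps.
\]
In particular it contains some $v_i$. So the vertices belonging to a good $j$ lie in the level of $v_j$ or in the one before it. If level $g$ is not good, then no vertex in \eqref{eq:quarter} belongs to a good index. The number of such levels is therefore at most $8(1+\sum_{i\text{ bad}}M_i/Z_{i-1})$.

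Altogether, the maximum in the statement is at most
\[
\eps\He^+(\mN_{n,k})+C+C\sum_{i\text{ bad}}\frac{M_i+\gamma(t_i)}{Z_{i-1}}.
\]
Apply Proposition~\ref{pr:moments} and \eqref{eq:holder}, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:super}]
The function $\gamma$ is nonincreasing. So the bounded uniformly continuous functions $\gamma(t\vee\eps)/(x\vee\eps)$ increase to $\gamma(t)/x$ as $\eps\to0$. Apply Proposition~\ref{pr:S} to them, multiplied by continuous approximations of the indicator of an initial time interval. The truncation error is controlled by \eqref{eq:holder}. We obtain
\[
\frac1{m\delta}\sum_{i\le2mt}\frac{\gamma(t_i)}{Z_{i-1}}\convp2\int_0^t\gamma(u)\,\EE[a(u)/\xi]\dd u=F_\alpha(t),
\]
uniformly in $t$ by monotonicity. Here $m\delta\sim(nk)^{1/3}$.

For $i\le m$, the $i$th leaf removed is the vertex $v_j$ with $j=2i+Z_j-1$, so $t_j=i/m+o(1)$ on $\cG$. The last leaf lies at most two levels beyond $v_{2m}$. By Proposition~\ref{pr:clock}, the longer height of the $i$th leaf is therefore $(nk)^{1/3}(F_\alpha(i/n)+o_p(1))$, uniformly in $i\in[n]$. This gives all three limits in probability. Since $\Si^+\le n\He^+$, Proposition~\ref{pr:moments} gives convergence in $L^p$.
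\end{proof}

In regime (W) we have $\gamma=1$ and $m\delta\asymp\sqrt n$. The same proof, with Proposition~\ref{pr:W} in place of Proposition~\ref{pr:S}, shows that
\begin{equation}\label{eq:leafprocess}
\Bigl(\frac{\he^+(\text{the $\lceil nt\rceil$th leaf removed})}{\sqrt{2n}}\Bigr)_{0<t\le1}\convd I_\theta
\end{equation}
for the uniform topology.

\subsection{Convergence to the Brownian network}\label{ss:limit}

In this subsection we work in regime (W) and use a second decomposition. Let $T$ be uniform among the $(2n-3)!!$ networks on $[n]$ without reticulations. It has $m$ tree vertices and $2m+1$ edges. Choose $k$ tree vertices uniformly, and \emph{mark} one outgoing edge of each by a fair coin flip.

Independently, give the edges Dirichlet$(1,\dots,1)$ masses. Spreading each mass uniformly over its edge defines a probability measure $\mu_n$ on $T$. For each marked edge $f$, insert a vertex $\tau_f$, its \emph{tail}, at an independent point with law $\mu_n$. Then insert a vertex, its \emph{head}, on $f$ above all tails on that edge. Add an arc from $\tau_f$ to this head. Let $\mF$ be the resulting directed graph. We define $\mF[r]$ and $\Delta_r(\mF)$ as for networks.

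\begin{lemma}\label{le:condition}
Conditioned on being acyclic, $\mF$ is distributed like $\mN_{n,k}$. Moreover,
\[
\PP(\mF\text{ is acyclic})\to e^{-\theta^2/6}\,\EE[e^{-2\theta A}].
\]
\end{lemma}

\begin{proof}
By the moment formula for the Dirichlet law, each of the $(2m+1)^{\overline k}$ arrangements of the tails along the edges is equally likely. Every non-leaf vertex of $\mF$ has a child that is not a head. So an acyclic outcome is a tree-child network.

Conversely, take a tree-child network and declare one incoming edge of each reticulation to be its arc. Deleting the arcs leaves a subdivision of a tree on $[n]$. The remaining parent of a reticulation is a branch vertex of this tree, and its other child is not a reticulation. Hence every network arises from exactly $2^k$ outcomes. This proves the first claim.

By Proposition~\ref{pr:code}, the number of networks is $(2n-3)!!\,2^kG_{x^0}(b)\,\EE_0[W]$. So
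\[
\PP(\mF\text{ is acyclic})=\frac{2^kG_{x^0}(b)\,\EE_0[W]}{\binom mk(2m+1)^{\overline k}}.
\]
The exponential generating function of $\prod_{i\le m}(3i-2+y)$ is $(1-3u)^{-(y+1)/3}$. Put $1-v=(1-3u)^{1/3}$, expand $(1-v)^{-y}=\sum_cy^{\overline c}v^c/c!$, and change variables in Cauchy's formula. This gives
\[
G_{x^0}(b)=\frac{m!}{b!}[v^k]\,e^{mv}\psi_m(v),\qquad\psi_m(v)=\frac{(1-v)e^{-mv}}{(1-v+v^2/3)^{m+1}}.
\]
Now $\psi_m(u/\sqrt m)\to e^{u^2/6}$ locally uniformly on $\mathbb C$. By Cauchy's estimate and dominated convergence,
\[
\frac{G_{x^0}(b)}{\binom mkm^k}=\sum_j\frac{k^{\underline j}}{m^{j/2}}[u^j]\psi_m(u/\sqrt m)\to e^{\theta^2/3}.
\]
Since $(2m+1)^{\overline k}\sim(2m)^ke^{\theta^2/2}$, Proposition~\ref{pr:W} finishes the proof.
\end{proof}

The limit in this lemma is equivalent to the leading term of the count in \cite{PV}, which was obtained there from a recurrence.

We use the following facts about $T$. The subtree spanned by the root and $q$ given leaves, scaled by $(2n)^{-1/2}$, converges to the subtree of $\cT$ spanned by the root and $q$ independent $\mu$-points. The latter has expected total length at most $\sqrt{2q}$. The rescaled contour function of $T$, randomly ordered, converges to $2\ex$. These results are in \cite{Al3}. The height of $T$ has fourth moment $O(n^2)$, see \cite{FO}.

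We also need that, with probability tending to one,
\begin{equation}\label{eq:subdiv}
\text{every directed path of $T$ carries at most $n^{1/4}$ heads and tails.}
\end{equation}
Indeed, we may assume that $T$ has height at most $n^{3/5}$. On a path from the root to a leaf, the number of heads and the number of tails then have $d$th factorial moments $O(n^{d/10})$. Take $d=10$ and a union bound over the leaves.

\begin{lemma}\label{le:ancestry}
The multigraph $\cF_\theta[r]$ is almost surely finite, and $\mF[r]/\sqrt{2n}\convd\cF_\theta[r]$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_r$ be the leaves $1,\dots,r$, and let $V_{r+1},V_{r+2},\dots$ be independent points with law $\mu_n$. Let $T^{(q)}$ be the subtree spanned by the root and $V_1,\dots,V_q$, and let $\nu_q$ be its number of heads. List the heads in order of appearance, from top to bottom on each new branch. We may use $V_{r+i}$ as the tail of the $i$th head. Then $\mF[r]$ consists of $T^{(q)}$ and its arcs, for the first $q\ge r$ with $\nu_q=q-r$.

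The same procedure constructs $\cF_\theta[r]$. There $\EE[\nu_q]\le\theta\sqrt{2q}$, so the probability that it has not stopped by time $q$ is at most $\theta\sqrt{2q}/(q-r)\to0$. This proves finiteness.

Fix $q$. Up to total variation distance $O(1/n)$, the points $V_{r+1},\dots,V_q$ lie on independent uniform edges. Grafting a new leaf at each of them gives, up to the same error, a uniform tree with $n+q-r$ leaves. So $T^{(q)}/\sqrt{2n}$ converges to its continuum counterpart.

Given $T$, the marks are independent of these points. Any $d$ edges leaving distinct tree vertices are all marked with probability $2^{-d}k^{\underline d}/m^{\underline d}$. By factorial moments, the heads on $T^{(q)}/\sqrt{2n}$ converge jointly to a Poisson process of rate $\lim k\sqrt{2n}/(2m)=\theta$. By \eqref{eq:subdiv}, the inserted vertices do not affect the limiting lengths. The first $q$ stages of the procedure thus converge for every $q$, and the claim follows.
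\end{proof}

\begin{lemma}\label{le:tight}
For every $\eta>0$ we have $\lim_{r\to\infty}\limsup_{n\to\infty}\PP(\Delta_r(\mF)>\eta\sqrt n)=0$.
\end{lemma}

\begin{proof}
For an edge $f$ of $T$, let $T_f$ consist of $f$ and everything below it. Let $n\sigma_f$ be its number of leaves and let $\mu_f=\mu_n(T_f)$. Then $\EE[\mu_f\mid T]\le\sigma_f$. Fix $\eps<1/2$ and call $f$ \emph{small} if $\sigma_f\le\eps$.

The lowest edges that are not small have disjoint leaf sets, so there are at most $1/\eps$ of them. By exchangeability of the labels, with probability at least $1-\eps^{-1}(1-\eps)^r$ every edge that is not small lies above one of the leaves $1,\dots,r$. A walk avoiding $\mF[r]$ then stays on small edges and arcs.

For $\ell\le n/2$, the expected number of edges with $\ell$ leaves below them is
\[
\binom n\ell\frac{(2\ell-3)!!\,(2n-2\ell-1)!!}{(2n-3)!!}\le Cn\ell^{-3/2}.
\]
Given its leaf set, such a subtree is uniform. Each edge is marked with probability at most $C/\sqrt n$. By the fourth moment bound, the expected number of small marked edges that violate
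\begin{equation}\label{eq:fringe}
\text{height of }T_f\le\sigma_f^{1/4}\sqrt n
\end{equation}
is at most $C\sqrt n\sum_{\ell\le\eps n}\ell^{-3/2}(\ell/n)\le C\sqrt\eps$. Similarly,
\[
\Sigma:=\sum_{f\text{ small, marked}}(\mu_f+\sigma_f)\sigma_f^{-1/4}
\quad\text{satisfies}\quad
\EE[\Sigma]\le C\sqrt n\sum_{\ell\le\eps n}\ell^{-3/2}(\ell/n)^{3/4}\le C\eps^{1/4}.
\]

A \emph{chain} is a sequence $f_0,\dots,f_q$ of distinct small marked edges with $\tau_{f_{i+1}}\in T_{f_i}$ for $i<q$. It is \emph{closed} if also $\tau_{f_0}\in T_{f_q}$. Condition on $T$, the marks and the masses. A given sequence is then a chain with probability $\prod_{i<q}\mu_{f_i}$, and a closed chain with probability $\prod_{i\le q}\mu_{f_i}$. If $\Sigma\le1/2$, the conditional expectation of
\[
\#\{\text{closed chains}\}+\sum_{\text{chains}}\sigma_{f_q}^{3/4}\prod_{i<q}\sigma_{f_i}^{-1/4}
\]
is at most $2\sum_{q\ge0}\Sigma^{q+1}\le4\Sigma$. So this quantity is less than one with probability $1-O(\eps^{1/4})$. In that case there is no closed chain, and every chain satisfies $\sigma_{f_q}^3\le\prod_{i<q}\sigma_{f_i}\le\eps^q$. In particular $q=O(\log n)$.

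Assume that all these events and \eqref{eq:subdiv} hold. A walk avoiding $\mF[r]$ first descends inside $T_f$ for some small $f$. It then alternately takes an arc to the head of a small edge $f_i$ and descends inside $T_{f_i}$. A repetition among the $f_i$ would produce a closed chain, so they form a chain. By \eqref{eq:fringe}, the walk has length at most
\[
\max_{f\text{ small}}(\text{height of }T_f)+\sqrt n\sum_{q\ge0}\eps^{\max\{1,q/3\}/4}+O(n^{1/4}\log n).
\]
The first term is bounded, up to an additive constant, by the oscillation of the contour function over intervals of relative length $2\eps$. Hence the whole bound divided by $\sqrt n$ tends to zero in probability as first $n\to\infty$ and then $\eps\to0$. Choosing $\eps$ small and then $r$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:scaling}]
A cycle of $\mF$ is either contained in $\mF[r']$ or disjoint from it. In the second case $\Delta_{r'}(\mF)=\infty$. By Lemma~\ref{le:tight}, the probability that $\mF[r']$ is acyclic while $\mF$ is not tends to zero as first $n\to\infty$ and then $r'\to\infty$.

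In $\cT$, the descendants of each head have positive mass, so each head lies in $\cF_\theta[r']$ for large $r'$. Thus the events that $\cF_\theta[r']$ is acyclic decrease, up to a null set, to the event that $\cF_\theta$ is acyclic.

Apply Lemma~\ref{le:ancestry} with $r'\ge r$ and let $r'\to\infty$. This shows that $\mF[r]/\sqrt{2n}$ converges jointly with the indicator that $\mF$ is acyclic. Lemma~\ref{le:condition} now gives \eqref{eq:acyclic} and the convergence of the ancestries. The conditioning has probability bounded away from zero, so Lemma~\ref{le:tight} carries over to $\mN_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:window}]
In a tree-child network $N$, both $\he^+$ and $\he^-$ increase along a path that enters no reticulation. So $\He^\pm(N)$ is the maximum of $\he^\pm$ over all vertices. A directed path that leaves $N[r]$ never returns to it. Hence
\[
0\le\He^\pm(N)-\max_{v\in N[r]}\he^\pm(v)\le\Delta_r(N)+1,
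\]
where the maximum includes the suppressed vertices. Up to an error of one, this maximum equals the maximum over the edges of $N[r]$ of the length plus $\he^\pm$ at the starting point. This is a continuous function of $N[r]$, and so are the heights of the leaves $1,\dots,r$.

By exchangeability, the average of a bounded function of the rescaled height over the first $r$ leaves differs from its average over all leaves by $O(r^{-1/2})$ in $L^2$. Letting $n\to\infty$ and then $r\to\infty$, Theorem~\ref{te:scaling} gives the joint convergence of the heights and profiles. By Proposition~\ref{pr:moments}, the limiting heights are finite and the right endpoints of the supports of the profiles are tight. So the means of the profiles, which are the rescaled Sackin indices, converge jointly as well. The same proposition gives convergence of moments. Identity \eqref{eq:explicit} follows from \eqref{eq:leafprocess}.

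Let $\theta>0$. The measure $\mathrm{len}$ is infinite, so there is almost surely a head. The occupation measure of $\ex$ has no atoms, so the distances in $\cT$ from the root to this head and to its tail differ by some $d>0$. A positive proportion of the $U_i$ descend from the head, and each of them has $\he^+(U_i)-\he^-(U_i)\ge d$. Hence $\Si_\theta^+>\Si_\theta^-$.
\end{proof}

\section{Local limits}\label{sec:local}

In this section $k/n\to\alpha\in(0,1]$, so that $\rho<1$.

\subsection{The limit network}

For $s\in(\rho,1)$, define a law on the four letters by
\[
\mathbf p_s(\tL)=\frac s2,\qquad\mathbf p_s(\tO)=1-s,\qquad\mathbf p_s(\tB)=\frac{\rho^2}{2s},\qquad\mathbf p_s(\tC)=\frac{s^2-\rho^2}{2s}.
\]
Give $\tL,\tO,\tB,\tC$ the outdegrees $0,1,2,2$. The mean outdegree is one. Hence a two-sided i.i.d.\ word with law $\mathbf p_s$ is almost surely the depth-first listing of an infinite plane tree $\mathsf T_s$, which we point at letter $0$. Each vertex has infinitely many ancestors, and its descendants form a finite subword. This is Aldous' invariant sin-tree of the critical branching process \cite{Alf}. We call $s$ its \emph{type}.

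\begin{definition}[The limit network $\hat\mN_\alpha$]
Start with $\mathsf T_s$, where $s$ has density $2s/(1-\rho^2)$ on $(\rho,1)$. Recursively, match every unmatched vertex $\tO$ or $\tC$ in a tree of type $s$ with the distinguished vertex of a new independent tree $\mathsf T_{s'}$, as follows.
\begin{itemize}
\item For a vertex $\tO$, take $s'$ uniform on $(s,1)$, and condition the distinguished vertex to be $\tC$.
\item For a vertex $\tC$, take $s'$ with density $2s'/(s^2-\rho^2)$ on $(\rho,s)$, and condition the distinguished vertex to be $\tO$.
\end{itemize}
For each matched pair, subdivide the edge from $\tC$ to its second child by a reticulation, and add an edge from $\tO$ to that reticulation. Let $\hat\mN^\circ$ be the result, pointed at the distinguished vertex of the first tree. Let $\hat\mN^{\mathrm{ret}}$ be $\hat\mN^\circ$ conditioned on this vertex being $\tC$, and pointed at its reticulation child instead. Then $\hat\mN_\alpha$ is the mixture of $\hat\mN^\circ$ and $\hat\mN^{\mathrm{ret}}$ with weights $(2+\alpha)/(2+2\alpha)$ and $\alpha/(2+2\alpha)$.
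\end{definition}

For example, let $\alpha=1$. The type of a reticulation then has density $3s^2$, and its child is a leaf with probability $s/2$. So a proportion $3/8$ of the leaves have a reticulation as their parent. This agrees with the $5/8$ law in \cite[Thm.~8.1]{PV}.

\subsection{Quenched local convergence}

\begin{proof}[Proof of Theorem~\ref{te:local}]
The proof of Proposition~\ref{pr:code} works equally well with a stack in place of the queue, with the first child placed on top. We use this second bijection. The code is again uniform, so Lemma~\ref{le:Q} and Proposition~\ref{pr:letters} apply to it. Delete the edges from the vertices $\tO$ to their reticulations, and suppress the reticulations. The word of the code, followed by $\tL$, is now the depth-first listing of the resulting plane tree.

Give a letter belonging to $j$ the type $s(t_j)$, and put $\kappa=3m/(1-\rho^3)$, so that $2m\dd t=2\kappa s^2\dd s$. Under $\QQ_t$, replace each pair $(X,M)$ by $M-1$ letters $\tO$ followed by $X$. This produces an i.i.d.\ word with law $\mathbf p_{s(t)}$, with $1/s(t)$ letters per pair on average. We apply Proposition~\ref{pr:letters}, with the uniform integrability supplied by $Q_2$. It shows that the number of occurrences of a finite word $w$ with type in $[s_1,s_2]$ is
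\begin{equation}\label{eq:words}
\int_{s_1}^{s_2}2\kappa s\,\mathbf p_s(w)\dd s+o_p(m),
\end{equation}
where $\mathbf p_s(w)$ is the product of the probabilities of its letters.

In particular, the letters $\tO$ have intensity $2\kappa s(1-s)\dd s$ and the letters $\tC$ have intensity $\kappa(s^2-\rho^2)\dd s$. For a letter $c$ of kind $\tC$ and type $s$, let $u_c$ be the number of earlier letters $\tO$ minus the number of earlier letters $\tC$. Integration gives, uniformly in $c$,
\[
u_c=\kappa(s^2-\rho^2)(1-s)+o_p(m).
\]

Given the word, the matching is uniform. It can be generated from left to right, with each $c$ choosing uniformly among the $u_c$ unmatched letters $\tO$ before it. Consider a fixed number of disjoint pairs $o_i<c_i$ of kinds $\tO$ and $\tC$, whose types $s_i\le s_i'$ lie in a compact subset of $(\rho,1)$. Let $n_c$ be the number of $i$ with $o_i<c<c_i$. Given the word, all these pairs are matched with probability
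\begin{equation}\label{eq:match}
\prod_i\frac1{u_{c_i}}\prod_{c\notin\{c_i\}_i}\Bigl(1-\frac{n_c}{u_c}\Bigr)
=\prod_i\frac{1+o_p(1)}{\kappa(s_i'^2-\rho^2)(1-s_i)},
\end{equation}
uniformly in the pairs. Here we used $\sum_{o_i<c<c_i}1/u_c=\int_{s_i}^{s_i'}\dd s/(1-s)+o_p(1)$.

Multiplying one factor of \eqref{eq:match} by the intensity of the letters $\tC$ gives $\dd s_i'/(1-s_i)$. Multiplying it by the intensity of the letters $\tO$ gives $2s_i\dd s_i/(s_i'^2-\rho^2)$. These are the two transition laws in the definition of $\hat\mN^\circ$.

Fix $L$ and start from a uniform letter. Reveal the letters within distance $L$ of it in the word, and then their partners. Repeat this around each new partner, for $R+1$ rounds. An outcome specifies the words in these windows, which we require to be disjoint, and compact intervals in $(\rho,1)$ for their types. Its probability is obtained by summing \eqref{eq:match} over the positions of the windows and dividing by the length of the word. The positions with overlapping windows contribute $O(1/m)$.

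By \eqref{eq:words}, this probability converges to that of the same outcome in $\hat\mN^\circ$. The limiting probabilities exhaust total mass one, so all other outcomes are negligible. Almost surely, $U_R(\hat\mN^\circ)$ is determined by the revealed letters once $L$ is large enough, because the descendants of any ancestor in $\mathsf T_s$ form a finite subword. Letting $L\to\infty$, we see that the neighbourhood of a uniform non-reticulation converges in distribution to that of $\hat\mN^\circ$, jointly with its letter.

Now run the same procedure from two independent uniform letters. By the product form of \eqref{eq:match}, the limit consists of two independent copies. Hence the variance of each empirical frequency tends to zero, and the frequencies converge in probability.

Finally, the reticulations correspond bijectively to the letters $\tC$, so their neighbourhood frequencies converge to those of $\hat\mN^{\mathrm{ret}}$. There are $k$ reticulations and $2n+k$ other vertices. This gives the weights in $\hat\mN_\alpha$.
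\end{proof}

\end{document}
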